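\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{hkw}{Theorem HKW}

\begin{document}
\title{Seat Conservation in Matching Markets:\\
The Largest Domain for Stability and\\ Group Strategy-Proofness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study many-to-one matching with contracts and ask which choice functions for schools guarantee a mechanism that is stable and (weakly) group strategy-proof for students. The conditions that answer this question for individual strategy-proofness are known to be insufficient for groups. We introduce a single counting condition, \emph{seat conservation}, and show that it is \emph{sufficient} and, in the maximal domain sense, \emph{necessary}. More generally, we find for every $k$ the largest domain that guarantees stability and immunity to coalitions of at most $k$ students. These domains shrink strictly with $k$. Furthermore, unlike individual strategy-proofness, group strategy-proofness cannot be verified by running the mechanism at each school in isolation.

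\bigskip
\noindent\textbf{JEL Classification:} C78, D47, D82
\end{abstract}

\section{Introduction}

Since \emph{Gale and Shapley} (1962), stable mechanisms have been adapted to increasingly elaborate admission rules. Many such rules let a student enter a school on several terms, for instance through an open seat or a reserved seat. The usual mechanism for these markets is the cumulative offer mechanism (COM) of \emph{Hatfield and Milgrom} (2005). Students talk to each other and share advisers, so a designer would like protection against joint misreports as well as individual ones. Which admission rules allow this protection together with stability?

For individual misreports, \emph{Hatfield, Kominers and Westkamp} (2021), henceforth HKW, give a complete answer. They find three conditions on choice functions that are sufficient, and necessary in the maximal domain sense, for a stable and strategy-proof mechanism. \emph{Kasuya} (2021) shows that groups can manipulate on this domain. \emph{Hirata and Kasuya} (2026) give a further condition that excludes such manipulations, and show that it is not necessary, even in the maximal domain sense. The largest domain for group strategy-proofness has thus remained unknown.

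We determine this domain. \emph{Aygün and Turhan} (2020) study dynamic reserves, under which seats left vacant by one category are transferred to others. They obtain group strategy-proofness by passing to a \emph{completion} of the choice function, which may sign several contracts with one student, and then keeping account of vacant seats. We give one inequality that also counts seats but makes no reference to a completion. We then use vacancy transfers in the opposite direction, to turn any failure of the inequality into a manipulation.

The inequality compares two sequences of offers to one school. Fix a group of students, and suppose that everyone outside the group makes at least the same offers in the second sequence as in the first. Suppose also that every contract the group obtains in the second sequence was rejected in the first. \emph{Seat conservation} says that the group then has no more seats after the second sequence than after the first.

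We prove that the COM is stable and group strategy-proof if every school conserves seats (Theorem 1). If one school does not, then there are unit-demand schools in whose presence no mechanism has both properties (Theorem 2). Both theorems hold for each bound $k$ on coalition size, and every increase in $k$ makes the condition strictly stronger (Theorem 3). The direct analogue of the HKW characterization is false: a school can be immune to all coalitions when it is alone, and vulnerable to a pair once a second school opens (Theorem 4). Finally, we show how seat conservation follows from a completion (Theorem 5), and that it can hold without one (Example 1).

\subsection*{Related Literature}

\emph{Dubins and Freedman} (1981) proved that deferred acceptance is group strategy-proof for the proposing side. \emph{Hatfield and Kojima} (2009) extended this to contracts under substitutability and the law of aggregate demand. \emph{Hatfield and Kominers} (2019) introduced substitutable completions and showed that it suffices for a completion to have these two properties. \emph{Aygün and Turhan} (2020) construct such completions for dynamic reserves, using the monotone capacity transfers of \emph{Westkamp} (2013). These results give sufficient conditions only.

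\emph{Barberà et al.} (2016) give general conditions under which individual and group strategy-proofness coincide. By \emph{Kasuya} (2021), the two differ in our model. His result separates coalitions of size one from coalitions of unrestricted size, and our Theorem 3 separates every two sizes. The closest paper is \emph{Hirata and Kasuya} (2026). They show that a strategy-proof COM is group strategy-proof under \emph{strong observable substitutability}, a condition of \emph{Hirata et al.} (2023). Our domain contains every choice function covered by their result, and others as well.

Two papers obtain maximal domains by restricting the model. \emph{Schlegel} (2020) assumes that students' preferences are monotone in contract terms. \emph{Doğan and Erdil} (2026) assume that schools' preferences are \emph{dense}, so that every student has a possible near-duplicate. Under either assumption, individual and group strategy-proofness have the same maximal domain. We make neither assumption.

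Two devices in our proofs have precedents. The stopping argument for Theorem 1 is in the spirit of the blocking lemma in \emph{Gale and Sotomayor} (1985). Auxiliary unit-demand schools appear in the necessity proofs of \emph{Hatfield and Milgrom} (2005) and HKW.

\section{Model}

There are finite sets of students $I$, schools $S$ and contracts $X$. Each contract $x$ names a student $\mathbf{i}(x)$ and a school $\mathbf{s}(x)$. For $Y\subseteq X$, we write $Y_i$, $Y_s$ and $Y_B$ for the contracts in $Y$ that name student $i$, school $s$ and a member of $B\subseteq I$, respectively. A set of contracts is an \emph{allocation} if it has at most one contract for each student.

Student $i$ has a strict preference $P^i$ over $X_i$ and the outside option. We identify $P^i$ with her \emph{list}, the sequence of her acceptable contracts from best to worst. All lists are permitted. For sequences $L$ and $L'$, we write $L\sqsubseteq L'$ if $L$ is an initial segment of $L'$, possibly empty or equal to $L'$.

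School $s$ has a choice function $C^s$, where $C^s(Y)=C^s(Y_s)\subseteq Y_s$ is an allocation. We always assume the \emph{irrelevance of rejected contracts} (IRC) of \emph{Aygün and Sönmez} (2013): if $C^s(Y)\subseteq Z\subseteq Y$, then $C^s(Z)=C^s(Y)$. IRC holds whenever the school chooses the best available allocation under a strict ranking. A \emph{unit-demand} school ranks single contracts and chooses its best acceptable one.

\subsection{Seat-Conserving Choice Functions}

An \emph{offer process} at $s$ is a finite sequence $\sigma$ of distinct contracts in $X_s$. Let $A(\sigma)$ be its set of contracts, and let
\[
H(\sigma)=C^s(A(\sigma)),\qquad R(\sigma)=A(\sigma)\setminus H(\sigma)
\]
be the contracts \emph{held} and \emph{rejected}. Let $\sigma_i$ be the subsequence of student $i$'s offers. Following HKW, $\sigma$ is \emph{observable} if each offer comes from a student who has no contract held after the preceding offers.

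\begin{defn}
$C^s$ is \textbf{observably substitutable} (OS) if $R(\sigma)\subseteq R(\tau)$ whenever $\tau$ is observable and $\sigma\sqsubseteq\tau$. It is \textbf{observably size monotonic} (OSM) if $|H(\sigma)|\le|H(\tau)|$ for all such pairs.
\end{defn}

Our condition concerns two processes that need not be initial segments of one another.

\begin{defn}
A \textbf{comparison} at $s$ is a triple $(\sigma,\tau,B)$, where $\sigma$ and $\tau$ are observable and $B\subseteq I$, such that
\begin{itemize}
\item[(C1)] $\sigma_i\sqsubseteq\tau_i$ for every $i\notin B$, and
\item[(C2)] $H(\tau)_B\subseteq R(\sigma)$.
\end{itemize}
A student $i\in B$ is a \textbf{deviator} if $\tau_i\not\sqsubseteq\sigma_i$.
\end{defn}

\begin{defn}
Let $k\ge1$. $C^s$ is \textbf{$k$-conserving} if
\begin{equation}\label{eq:cons}
|H(\tau)_B|\le|H(\sigma)_B|
\end{equation}
for every comparison with at most $k$ deviators. It \textbf{conserves seats} if (\ref{eq:cons}) holds for every comparison.
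\end{defn}

One can think of $\sigma$ as the offers made under truthful reports, $\tau$ as the offers made after a misreport, and $B$ as the students who gain. The deviators are the members of $B$ whose new offers cannot be explained by their stopping earlier on the same list.

\section{Stability and Incentive Concepts}

An allocation $Y$ is \textbf{stable} if
\begin{enumerate}
\item each contract in $Y$ is acceptable to its student,
\item $C^s(Y)=Y_s$ for every school $s$, and
\item there is no school $s$ and nonempty $Z\subseteq X_s\setminus Y$ such that $Z\subseteq C^s(Y\cup Z)$ and each $z\in Z$ is preferred by its student to her assignment in $Y$.
\end{enumerate}
A \emph{mechanism} $\varphi$ maps preference profiles to allocations. It is stable if its outcome is always stable.

\begin{defn}
A mechanism $\varphi$ is \textbf{$k$-group strategy-proof} if there are no profile $P$, set $K\subseteq I$ with $1\le|K|\le k$, and profile $\widehat P$ that agrees with $P$ outside $K$, such that
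\[
\varphi_i(\widehat P)\;P^i\;\varphi_i(P)\quad\text{for all }i\in K.
\]
It is \textbf{strategy-proof} if this holds for $k=1$, and \textbf{group strategy-proof} if it holds for all $k$.
\end{defn}

This is the usual weak notion, in which every member of the coalition must gain strictly.

\section{The Cumulative Offer Mechanism and its Properties under Seat Conservation}

In the \emph{cumulative offer process}, students make offers one at a time. At each step, some student who has no contract held, and has not exhausted her list, offers the next contract on it. Each school holds its choice from all offers it has received. A \emph{run} is a sequence of such steps, and it is \emph{complete} if no further step is possible. When all schools are OS, all complete runs end with the same held contracts (Appendix 8.1). These form the outcome $\Phi(P)$ of the COM.

\begin{thm}
If every school is $k$-conserving, then the COM is stable and $k$-group strategy-proof. In particular, if every school conserves seats, then the COM is stable and group strategy-proof.
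\end{thm}

\paragraph{Proof.} See Appendix 8.3.

\medskip
For the converse we use the following published result. Call $C^s$ \emph{non-manipulable} if the COM is strategy-proof in the market where $s$ is the only school. We refer to OS, OSM and non-manipulability as the \emph{HKW conditions}.

\begin{hkw}
(a) If every school satisfies the HKW conditions, then the COM is the unique stable and strategy-proof mechanism. (b) If school $s$ violates one of them and there is at least one other school, then there are unit-demand choice functions for the other schools under which no stable and strategy-proof mechanism exists.
\end{hkw}

We also use the simplest dynamic reserves choice function of \emph{Aygün and Turhan} (2020). A \emph{two-group reserve school} has $q$ seats and two types of contracts. It first takes up to $q$ acceptable contracts of the first type, in priority order. It transfers the vacant seats to the second type, and fills them in priority order from the students not yet chosen.

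\begin{thm}
Suppose that $C^s$ is not $k$-conserving. Then there is a market consisting of $s$, unit-demand schools and the same students, in which no mechanism is stable and $k$-group strategy-proof. If $C^s$ satisfies the HKW conditions, then at most $|I|-1$ unit-demand schools are needed, and they can be replaced by one two-group reserve school.
\end{thm}

\paragraph{Proof.} See Appendix 8.3.

\medskip
Unit-demand schools conserve seats by Theorem 5 below. Hence Theorems 1 and 2 give our main result.

\begin{cor}
Let $\mathcal D$ be a class of choice functions that contains all unit-demand choice functions. Every market with choice functions in $\mathcal D$ has a stable and $k$-group strategy-proof mechanism if and only if every member of $\mathcal D$ is $k$-conserving. In particular, the choice functions that conserve seats form the unique largest such class for stability and group strategy-proofness.
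\end{cor}

For $k=1$, the same class is described by Theorem HKW. Thus a choice function is $1$-conserving if and only if it satisfies the three HKW conditions, and on each of our domains the COM is the only stable and strategy-proof mechanism.

\section{Comparative Statics on Coalition Size}

One might hope that excluding small coalitions would exclude all of them. No bound on coalition size has this property.

\begin{thm}
For every $k\ge2$, there is a choice function with $k+1$ students, induced by a strict ranking of allocations, that is $(k-1)$-conserving but not $k$-conserving. In any market that consists of this school and schools that conserve seats, a coalition of $k$ students can manipulate the COM, and no smaller coalition can.
\end{thm}

\paragraph{Proof.} See Appendix 8.3.

\medskip
Given OS and OSM, Theorem HKW reduces strategy-proofness to a test of each school in isolation. The corresponding test for groups gives the wrong answer.

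\begin{thm}
There is an OS and OSM choice function $C^s$ with four students such that the COM is group strategy-proof when $s$ is the only school, but no stable and $2$-group strategy-proof mechanism exists after one unit-demand school is added.
\end{thm}

\paragraph{Proof.} See Appendix 8.3.

\medskip
The reason is that a student can help her coalition through an offer that $s$ eventually rejects, and collect her own gain at another school. Seat conservation detects this because $B$ may contain students who hold no seat at $\tau$.

\section{Relationship Between Substitutable Completions and Seat Conservation}

A \emph{completion} of $C^s$ is a function $\overline C$, with $\overline C(Y)\subseteq Y$ for $Y\subseteq X_s$, such that $\overline C(Y)$ either equals $C^s(Y)$ or contains two contracts of one student. It is \emph{substitutable} if $\overline C(Z)\cap Y\subseteq\overline C(Y)$ whenever $Y\subseteq Z$. It satisfies the \emph{law of aggregate demand} (LAD) if $|\overline C(Y)|\le|\overline C(Z)|$ whenever $Y\subseteq Z$. A choice function is \emph{strongly OS} if $R(\sigma)\subseteq R(\tau)$ for all observable $\sigma$ and $\tau$ with $A(\sigma)\subseteq A(\tau)$.

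We begin with a choice function that conserves seats although it is neither strongly OS nor substitutably completable.

\begin{example}
Students $i=0,1,2$ each have two contracts, $a_i$ and $b_i$. Along observable processes, the school holds each student's latest offer, except when the latest offers form one of the following sets:
\[
\begin{array}{c|cccc}
\text{latest offers} & \{a_0,a_1,a_2\} & \{b_0,a_1,a_2\} & \{b_0,b_1,a_2\} & \{a_0,b_1,b_2\}\\ \hline
\text{rejected} & a_0 & a_1 & a_2 & b_1
\end{array}
\]
The proof of Theorem 3 gives a ranking that induces these choices, and shows that the resulting function conserves seats. The processes $(a_0,b_1,b_2)$ and $(a_0,a_1,a_2,b_0,b_1,b_2)$ are both observable. The first rejects $b_1$ and the second holds it, so the function is not strongly OS. A substitutable completion would agree with it on both processes (see the proof of Theorem 5), so none exists.
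\end{example}

\begin{thm}
If $C^s$ has a substitutable completion that satisfies the LAD, then $C^s$ conserves seats.
\end{thm}

\paragraph{Proof.} See Appendix 8.3.

\medskip
A unit-demand choice function is such a completion of itself. A two-group reserve school has the completion that chooses its $q$ best acceptable contracts, with the first type ranked above the second. By Propositions 1, 3 and 4 of \emph{Aygün and Turhan} (2020), every dynamic reserves choice function with monotonic transfers also meets the hypothesis.

\section{Conclusion}

This paper characterizes the choice functions that guarantee a stable and group strategy-proof mechanism in matching with contracts. The condition is that a group cannot increase its number of seats at a school by obtaining contracts that the school had rejected, unless students outside the group withdraw or change their offers. Bounding the number of deviators gives the exact domain for each coalition size. As in HKW, necessity is meant in the maximal domain sense: a particular market may have such a mechanism even though one of its schools fails the condition.

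\section{APPENDICES}

\subsection{Properties of the Cumulative Offer Process}

The first lemma is known (\emph{Hirata and Kasuya}, 2014, under a stronger substitutes condition; HKW under OS). We include its proof.

\begin{lem}
Suppose that every school is OS.
\begin{itemize}
\item[(a)] In any run, rejected contracts stay rejected, and only a student's latest offer can be held. At the step when a contract is first rejected, its student has no contract held.
\item[(b)] All complete runs for a profile have the same set of offers.
\item[(c)] The outcome is stable. Each student offers exactly the acceptable contracts that she weakly prefers to her assignment.
\end{itemize}
\end{lem}

\paragraph{Proof.}
(a) The offers received by each school form an observable process, so rejections are permanent. A student makes a new offer only when all her earlier offers are rejected. A contract that is rejected for the first time was either just offered or held until this step. In both cases it is its student's latest offer.

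(b) We show that all continuations from a reachable offer set $A$ end at the same set, by induction on the number of acceptable contracts outside $A$. Suppose that two continuations begin with different offers $x$ and $y$. These belong to different students, and by (a) each can still be made after the other. So both $A\cup\{x\}$ and $A\cup\{y\}$ lead to $A\cup\{x,y\}$. The induction hypothesis applied to these two sets gives the claim.

(c) The description of the offers follows from (a) and completeness. Let $A$ be the set of offers and $Y$ the outcome. By IRC, $C^s(Y\cup Z)=Y_s$ for every $Z\subseteq A$. Any blocking set lies in $A\setminus Y$, so $Y$ is stable. \qed

\medskip
When $s$ is the only school and $L=(L_i)_{i\in I}$ is a profile of lists, let $M(L)$ be the set of students held at the end of a complete run. An observable process $\sigma$ is a complete run for the lists $(\sigma_i)_{i\in I}$.

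\begin{lem}
Let $C^s$ be OS and OSM, and let $B\subseteq I$. Appending contracts to student $i$'s list weakly increases $|M(L)\cap B|$ if $i\in B$, and weakly decreases it if $i\notin B$.
\end{lem}

\paragraph{Proof.}
Let $L'$ be the new profile. By Lemma 1(b), we may compute $M(L')$ by continuing a complete run for $L$. A student outside $M(L)\cup\{i\}$ has exhausted her list, and her offers stay rejected. Hence $M(L')\subseteq M(L)\cup\{i\}$, which settles the case $i\notin B$. If $i\in B$, this inclusion gives $|M(L')\setminus B|\le|M(L)\setminus B|$. OSM gives $|M(L')|\ge|M(L)|$, and the claim follows by subtraction. \qed

\subsection{Properties of Seat-Conserving Choice Functions}

\begin{lem}
A $1$-conserving choice function is OS and OSM.
\end{lem}

\paragraph{Proof.}
Suppose that OS fails. Take a shortest observable $\tau$ such that some $x\in H(\tau)$ is rejected at a proper initial segment of $\tau$. Let $\sigma$ be the shortest such segment, and let $j=\mathbf{i}(x)$. By the minimality of $\tau$, rejections are permanent along $\sigma$. The argument for Lemma 1(a) therefore shows that $j$ has no contract in $H(\sigma)$. Then $(\sigma,\tau,\{j\})$ is a comparison with at most one deviator, and (\ref{eq:cons}) reads $1\le0$, a contradiction.

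For OSM, let $\sigma$ be observable and obtained from $\tau$ by appending one offer of student $j$. Let $B$ consist of $j$ and the students with a contract in $H(\tau)\setminus H(\sigma)$. Since $j$ is not held at $\tau$,
\[
H(\tau)_B=H(\tau)\setminus H(\sigma)\subseteq R(\sigma)
\quad\text{and}\quad
H(\sigma)_B\subseteq H(\sigma)\setminus H(\tau).
\]
Students outside $B$ make the same offers in both processes, so $(\sigma,\tau,B)$ is a comparison. It has no deviator. By (\ref{eq:cons}), $|H(\tau)\setminus H(\sigma)|\le|H(\sigma)\setminus H(\tau)|$, that is, $|H(\tau)|\le|H(\sigma)|$. \qed

\subsection{Proofs of Theorems}

\subsubsection*{Proof of Theorem 1}

By Lemmas 3 and 1, the COM is well defined and stable. Suppose that a nonempty coalition $K$ with $|K|\le k$ gains by changing $P$ to $\widehat P$. Let $Y=\Phi(P)$ and $\widehat Y=\Phi(\widehat P)$. Let $B\supseteq K$ be the set of all students who strictly prefer $\widehat Y$ to $Y$ under $P$. Each member of $B$ has a contract in $\widehat Y$, which we call her \emph{target}.

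By Lemma 1(c), every target is offered and rejected in a complete run for $P$. Stop this run at the first step at which all targets have been rejected. By Lemma 1(a), some member of $B$ has no contract held at that step. Let $\sigma^s$ be the process received by school $s$ up to that step. Let $\tau^s$ be the process it receives in a complete run for $\widehat P$.

We check that $(\sigma^s,\tau^s,B)$ is a comparison with at most $k$ deviators. A student $i\notin B$ reports the same list in both profiles and weakly prefers $Y$ to $\widehat Y$. She therefore goes at least as far down her list under $\widehat P$, which gives (C1). Condition (C2) holds because all targets have been rejected. A student $i\in B\setminus K$ also reports the same list in both profiles. Under $\widehat P$ she stops at her target, which she has already offered in the stopped run. Hence $\tau^s_i\sqsubseteq\sigma^s_i$, and all deviators lie in $K$.

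Summing (\ref{eq:cons}) over schools gives
\[
|B|=\sum_{s\in S}|H(\tau^s)_B|\le\sum_{s\in S}|H(\sigma^s)_B|\le|B|-1,
\]
a contradiction. \qed

\subsubsection*{Proof of Theorem 2}

If $C^s$ violates an HKW condition, apply Theorem HKW(b). Assume from now on that it satisfies all three. Let $(\sigma,\tau,B)$ be a comparison that violates (\ref{eq:cons}), with set of deviators $K$ and $|K|\le k$. Let $D$ be the set of members of $B$ who are not held at $\tau$, and let $q=|D|$. Then
\begin{equation}\label{eq:viol}
|H(\sigma)_B|<|H(\tau)_B|=|B|-q.
\end{equation}
In particular, $B\setminus D\ne\emptyset$ and $q\le|I|-1$.

\paragraph{Step 1: The added schools.}
We add schools with $q$ seats in total. With these schools, each $d\in D$ has a \emph{waiting contract} $w_d$, and each $i\in B$ has a possibly empty sequence of contracts called her \emph{claims}. We need two properties.
\begin{itemize}
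\item[(G1)] If only waiting contracts are offered, all of them are held.
\item[(G2)] If some waiting contract is held, then every member of $B$ who has offered all her claims, and her waiting contract if she has one, is held by an added school.
\end{itemize}
If $q=0$, nothing is added. Otherwise either of the following constructions works.

In the first, we add one two-group reserve school with $q$ seats. Each member of $B$ has one claim, which is an acceptable contract of the first type. The waiting contracts are acceptable contracts of the second type. If no claim is offered, all $q$ seats are transferred, which gives (G1). A waiting contract is held only if the first group has a vacancy. In that case every offered claim is held, which gives (G2).

In the second, we add a unit-demand school $g_d$ for each $d\in D$. It has one contract with each student, finds exactly the members of $B$ acceptable, and ranks $d$ last among them. The contract between $d$ and $g_d$ is $w_d$. All other contracts between members of $B$ and added schools are claims. Property (G1) is immediate. If $w_d$ is held, then no other member of $B$ has made an offer to $g_d$, which gives (G2).

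In both constructions, the added schools conserve seats by Theorem 5. They therefore satisfy the HKW conditions, by Lemma 3 and Theorem 1. By Theorem HKW(a), it suffices to show that $K$ can manipulate the COM.

\paragraph{Step 2: The preferences.}
For $d\in D\setminus K$ we have $\tau_d\sqsubseteq\sigma_d$; let $\rho_d$ be the rest of $\sigma_d$. Define the true profile $P$ and the reported profile $\widehat P$ by the following lists:
\[
\begin{array}{l|l|l}
\text{student} & P & \widehat P\\ \hline
i\notin B & \tau_i & \text{as in }P\\
i\in B\setminus(D\cup K) & \sigma_i,\ \text{claims} & \text{as in }P\\
i\in K\setminus D & \sigma_i,\ \text{claims} & \tau_i\\
d\in D\setminus K & \tau_d,\ w_d,\ \rho_d,\ \text{claims} & \text{as in }P\\
d\in D\cap K & w_d,\ \sigma_d,\ \text{claims} & \tau_d,\ w_d
\end{array}
\]

\paragraph{Step 3: The outcome under $\widehat P$.}
Every student $i$'s list in $\widehat P$ begins with $\tau_i$, so $\tau$ is a run. After it, the members of $B\setminus D$ are held, and the students outside $B$ are held or have exhausted their lists. Each $d\in D$ then offers $w_d$, and by (G1) the run is complete. Thus each $i\in B\setminus D$ receives her contract in $H(\tau)$, and each $d\in D$ receives $w_d$.

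\paragraph{Step 4: No waiting contract is held under $P$.}
Take a complete run for $P$, and let $\pi$ be the process received by $s$. For $i\in B$ we have $\pi_i\sqsubseteq\sigma_i$. A student $i\notin B$ is either held at $s$ or has offered all of $\tau_i$. Hence $\pi$ is a complete run of the one-school market with lists $(\pi_B,\tau_{-B})$. Apply Lemma 2 first to members of $B$ and then, using (C1), to the other students:
\[
|H(\pi)_B|=|M(\pi_B,\tau_{-B})\cap B|
\le|M(\sigma_B,\tau_{-B})\cap B|
\le|M(\sigma_B,\sigma_{-B})\cap B|=|H(\sigma)_B|.
\]
By (\ref{eq:viol}), school $s$ holds fewer than $|B|-q$ members of $B$. The added schools hold at most $q$. So some member of $B$ is held nowhere, and she has offered her entire list. By (G2), no waiting contract is held at the end of the run.

\paragraph{Step 5: Every deviator gains.}
For $d\in D\cap K$, the contract $w_d$ is her first choice. She receives it under $\widehat P$ and not under $P$.

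Since no waiting contract is held under $P$, each $i\in B$ is either held at $s$ or has offered all of $\sigma_i$. So $\pi$ is also a complete one-school run for the lists $(\sigma_B,\tau_{-B})$. By (C1), $\sigma$ is a run for these lists. Lemma 1(a) and (b) then give $R(\sigma)\subseteq R(\pi)$. By (C2), each $i\in B\setminus D$ has offered her contract in $H(\tau)$ and has had it rejected. She is therefore strictly better off under $\widehat P$.

Thus every member of $K$ gains. Since $B\setminus D\ne\emptyset$, the two outcomes differ, so $\widehat P\ne P$ and $K\neq\emptyset$. \qed

\subsubsection*{Proof of Theorem 3}

The students are $0,1,\dots,k$. Student $0$ has contracts $a_0$ and $b_0$. Each student $i\ge1$ has contracts $a_i$, $b_i$ and $c_i$. We call the following allocations \emph{crowded}, and designate one contract in each as its \emph{loser}:
\begin{align*}
U_m&=\{a_0,c_1,\dots,c_{m-1},b_m,\dots,b_k\}, &&\text{loser }b_m, &&1\le m\le k,\\
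V_m&=\{b_0,\dots,b_{m-1},a_m,\dots,a_k\}, &&\text{loser }a_m, &&0\le m\le k.
\end{align*}
Removing the loser from a crowded set leaves its \emph{core}. Order the cores from lowest to highest as those of $U_1,\dots,U_k,V_0,\dots,V_k$.

The school ranks crowded sets below the empty set. It compares all other allocations first by the highest core they contain, with no core counting as lowest. It then prefers larger size, and breaks remaining ties by a fixed order.

\paragraph{Step 1: Observable processes.}
We claim that the school holds each student's latest offer, except that it rejects the loser when the latest offers form a crowded set.

Consider first the processes that this rule generates. Nothing is rejected until all students have made their first offers. From then on, only the student of the current loser can make an offer. At $U_m$ with $m<k$, the offer $c_m$ leads to $U_{m+1}$. At $V_m$ with $m<k$, the offer $b_m$ leads to $V_{m+1}$. Since $k\ge2$, every other offer leads to a set that is not crowded, and ends the process. Hence a process with a rejection is either a \emph{$U$-walk} through consecutive sets $U_m$ or a \emph{$V$-walk} through consecutive sets $V_m$, possibly followed by one last offer. Only first offers are ever rejected. A $U$-walk never includes $b_0$, and includes at most one of $a_1,\dots,a_k$.

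We now verify the claim by induction along the process. If no crowded set has occurred, the offers form a non-crowded allocation, which is its own best subset. Otherwise, let $W$ be the last crowded set that occurred. No core higher than that of $W$ is available:
\begin{itemize}
\item If $W=V_m$, every higher core contains $b_m$, and has $m<k$. Offering $b_m$ would have led to $V_{m+1}$.
\item If $W=U_m$, every higher $U$-core contains $c_m$, which is excluded in the same way. Every $V$-core contains $b_0$ or all of $a_1,\dots,a_k$.
\end{itemize}
The available allocations that contain the core of $W$ are the core itself, the crowded set $W$, and the set of latest offers if it differs from $W$. The claim follows.

\paragraph{Step 2: A violation with $k$ deviators.}
Let $\sigma$ be the walk from $U_1$ to $U_k$, ending with the rejection of $b_k$. Let $\tau$ be the walk from $V_0$ to $V_k$, followed by $b_k$. Let $B=\{1,\dots,k\}$. Then $\sigma_0=(a_0)\sqsubseteq(a_0,b_0)=\tau_0$, and $H(\tau)_B=\{b_1,\dots,b_k\}\subseteq R(\sigma)$. But $|H(\sigma)_B|=k-1$, so (\ref{eq:cons}) fails. If the true lists are $\tau_0,\sigma_1,\dots,\sigma_k$, each $i\in B$ gains when they all report $\tau_i$.

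\paragraph{Step 3: Every violation has $k$ deviators.}
Let $(\sigma,\tau,B)$ violate (\ref{eq:cons}). Then $H(\tau)_B\ne\emptyset$, so $\sigma$ has a rejection. Hence every student makes an offer in $\sigma$, and $|H(\sigma)_B|\ge|B|-1$. It follows that every member of $B$ is held at $\tau$. Call her contract in $H(\tau)$ her target. By (C2), it is her first offer in $\sigma$ and is rejected there. By (C1), students outside $B$ make the same first offers in both processes.

Suppose that every member of $B$ offers her target first in $\tau$. Then both walks start at the same set. By (C1), $\tau$ follows $\sigma$ until the first target is rejected, and that target is not in $H(\tau)$. This is a contradiction. So some $j\in B$ begins $\tau$ with a contract other than her target, and that contract is rejected.

\emph{Case 1: $\sigma$ is a $V$-walk.} The targets are $a$-contracts. So $j$ loses a contract of another kind in $\tau$, which must be a $U$-walk. Student $0$ then offers only $a_0$ in $\tau$. Whether or not she is in $B$, this is also her first offer in $\sigma$, so $\sigma$ starts at $V_0$. Each of the students $1,\dots,k$ now has different first offers in the two processes, and so belongs to $B$. Thus $\tau$ includes all of $a_1,\dots,a_k$, which is impossible for a $U$-walk.

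\emph{Case 2: $\sigma$ is a $U$-walk.} The targets are $b$-contracts, so $\tau$ is a $V$-walk. Student $0$ has no contract rejected in $\sigma$, so $0\notin B$. Her first offer in $\tau$ is therefore $a_0$, and $\tau$ starts at $V_0$. Each of the students $1,\dots,k$ has different first offers in the two processes. So each belongs to $B$ and is a deviator.

Hence the function is $(k-1)$-conserving. The statement about coalitions follows from Step 2 and Theorem 1.

Finally, in Case 2 both $b_1$ and $b_2$ are rejected in $\sigma$, so $\sigma$ includes $c_1$. Restricting the function to the $a$- and $b$-contracts thus leaves no violation at all. For $k=2$, this restriction is the function in Example 1. \qed

\subsubsection*{Proof of Theorem 4}

Students $i=1,2,3$ have contracts $a_i$ and $b_i$, and student $4$ has one contract $c$. Let $T=\{a_1,b_3,b_2,c\}$, listed in decreasing priority, and let
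\[
V_1=\{a_1,a_2,a_3,c\},\qquad V_2=\{b_1,a_2,a_3,c\},\qquad V_3=\{b_1,b_2,a_3,c\}.
\]
Call an allocation crowded if it contains at least three elements of $T$ or equals some $V_m$. The cores, from lowest to highest, are
\[
\{a_1,b_2\},\ \{b_2,b_3\},\ \{a_1,b_3\},\ \{a_2,a_3,c\},\ \{b_1,a_3,c\},\ \{b_1,b_2,c\},\ \{b_1,b_2,b_3\}.
\]
The school ranks allocations by the rule in the proof of Theorem 3.

\paragraph{Step 1: Observable processes.}
All offers are held until they first form a crowded set. There are two possibilities.

\emph{Type I: this set contains at least three elements of $T$.} From then on, the school holds the two highest-priority offers in $T$ and all offers outside $T$. To verify this inductively, note that under this rule the only possible second offer is $a_2$, made after $b_2$ loses to $a_1$ and $b_3$. So the offer set $A$ is of one of three kinds:
\begin{itemize}
\item $\{a_1,b_3\}\subseteq A\subseteq T\cup\{a_2\}$, and the school chooses $A\cap\{a_1,b_3,a_2\}$;
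\item $\{a_1,b_2,c\}\subseteq A\subseteq\{a_1,b_2,c,a_3\}$, and it chooses $A\setminus\{c\}$;
\item $\{b_2,b_3,c\}\subseteq A\subseteq\{b_2,b_3,c,b_1\}$, and it chooses $A\setminus\{c\}$.
\end{itemize}

\emph{Type II: this set is $V_m$.} The only possible further offers are $b_m,\dots,b_3$, in that order. The school holds $V_l\setminus\{a_l\}$ when the latest offers form $V_l$, and holds $\{b_1,b_2,b_3\}$ after the offer $b_3$. Each of these is the highest available core, and has no larger non-crowded superset available.

In both types, rejections are permanent and each offer causes at most one new rejection. So $C^s$ is OS and OSM.

\paragraph{Step 2: No coalition can manipulate when $s$ is alone.}
Suppose that a coalition $K$ gains. Each member's new contract, her target, is rejected in the truthful run. If student $4$ gains, then both her true and her reported list are $(c)$. We may therefore remove her from $K$, and $K$ remains nonempty.

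If the truthful run is of Type I, the only possible target is $b_2$. Then $K=\{2\}$, and $a_1$ and $b_3$ are the first choices of students $1$ and $3$. Whatever student $2$ reports, an offer of $b_2$ yields a Type I run in which $b_2$ is rejected. This is a contradiction.

If the truthful run is of Type II, each target is an $a$-contract and is its student's first choice. Also, $a_3$ is the first choice of student $3$. If all members of $K$ offer their targets first, the manipulated run follows the truthful one until a target is rejected, a contradiction. Otherwise some member has a $b$-contract rejected. This happens only in a Type I run in which student $3$ offers $b_3$ first and keeps it. But student $3$ offers $a_3$ first if $3\notin K$, and ends with $a_3$ if $3\in K$. This is again a contradiction.

\paragraph{Step 3: A manipulation with a second school.}
Add a unit-demand school with acceptable contracts $g_3$ and $g_4$ for students $3$ and $4$, which prefers $g_4$. By Theorem HKW(a), the COM is the only stable and strategy-proof mechanism. Let the true lists be
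\[
P^1:\ a_1,b_1\qquad P^2:\ b_2\qquad P^3:\ g_3,b_3\qquad P^4:\ c,g_4.
\]
School $s$ rejects $c$, then $g_4$ displaces $g_3$, and then $b_3$ displaces $b_2$. The outcome is $\{a_1,b_3,g_4\}$. If student $2$ reports $(a_2,b_2)$ and student $3$ reports $(a_3,g_3)$, the run passes through $V_1$, $V_2$ and $V_3$ and ends at $\{b_1,b_2,g_3,c\}$. Both students gain. \qed

\subsubsection*{Proof of Theorem 5}

Let $\overline C$ be the completion. We first show by induction that $\overline C(A(\sigma))=H(\sigma)$ for every observable $\sigma$. Suppose that this holds for $\sigma$ and that $x$ is the next offer. Substitutability gives $\overline C(A(\sigma)\cup\{x\})\subseteq H(\sigma)\cup\{x\}$, and the right side is an allocation by observability. So $\overline C$ agrees with $C^s$ on $A(\sigma)\cup\{x\}$.

Now let $(\sigma,\tau,B)$ be a comparison, and put $Z=\overline C(A(\sigma)\cup A(\tau))$. By substitutability,
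\[
Z\cap A(\sigma)\subseteq H(\sigma)\quad\text{and}\quad Z\cap A(\tau)\subseteq H(\tau).
\]
By (C1), $Z_{I\setminus B}\subseteq A(\tau)$, so $Z_{I\setminus B}\subseteq H(\tau)_{I\setminus B}$. A contract in $Z_B\cap A(\tau)$ lies in $H(\tau)_B$, and hence in $A(\sigma)$ by (C2). So $Z_B\subseteq A(\sigma)$, and therefore $Z_B\subseteq H(\sigma)_B$. The LAD now gives
\[
|H(\tau)|\le|Z|\le|H(\tau)_{I\setminus B}|+|H(\sigma)_B|,
\]
which is (\ref{eq:cons}). \qed

\end{document}
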